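\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[One construction of strongly small-2 non-Riesz sets]
{One construction of strongly small-2 non-Riesz sets\\
for all infinite compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ohrysko's theorem that every infinite compact
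abelian group carries a singular measure of mass one whose spectrum $E$
is strongly small-2 and whose convolution square lies in $L^2$.
A single construction, performed on the given group, replaces the four
constructions of the original proof and the reduction to them.
Its main step sorts the terms of a finite complex Riesz product by their
length modulo an odd integer. On every such group, the resulting set $E$
meets each of its nontrivial translates in a finite set.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $G$ is an infinite compact abelian group with Haar
probability measure $m$. Its dual $\Gamma$ is an infinite discrete
group, written additively, and $2\Gamma$ and $\Gamma[2]$ stand for the
image and the kernel of $\gamma\mapsto2\gamma$. We regard $L^1(G)$ as a
closed ideal in the convolution algebra $M(G)$ of complex regular Borel
measures. The \emph{spectrum} of $\mu\in M(G)$ is
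$\supp\widehat\mu=\{\gamma:\widehat\mu(\gamma)\ne0\}$, and $M_E(G)$ is
the space of measures with spectrum in $E\subseteq\Gamma$.
One calls $E$ a \emph{Riesz set} if $M_E(G)\subseteq L^1(G)$, a
\emph{small-2 set} if $M_E(G)*M_E(G)\subseteq L^1(G)$, and a
\emph{strongly small-2 set} if
\[
 |\alpha|*|\beta|\in L^1(G)\qquad(\alpha,\beta\in M_E(G)).
\]
Riesz sets are strongly small-2, and strongly small-2 sets are small-2.

For the general theory of Riesz sets we refer to Meyer \cite{Meyer}.
Glicksberg \cite{Glicksberg}, Graham \cite{Graham} and Pigno
\cite{Pigno} showed that $E$ is strongly small-2 under suitable
smallness conditions on its intersections with translates of $E$ or of
$-E$; a related result on the circle is due to Wallen \cite{Wallen}.
The question whether small-2 sets must be Riesz was answered negatively
by Ohrysko \cite[Theorem~1.1]{Ohrysko}, in the strong form stated next.
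(The affirmative answer announced in the preprint \cite{LauUlger} is
incompatible with it.) The purpose of this paper is to give a simpler
proof.

\begin{theorem}[Ohrysko]\label{thm:main}
For every infinite compact abelian group $G$ one can find a countably
infinite, strongly small-2 set $E\subsetneq\Gamma$ and a measure
$\mu\in M(G)$ with
\begin{equation}\label{eq:main}
 \mu(G)=1,\qquad\mu\perp m,\qquad\supp\widehat\mu=E,\qquad
 \mu*\mu\in L^2(G).
\end{equation}
In particular, $E$ is not a Riesz set.
\end{theorem}

The method also recovers the refinements in
\cite[Theorem~1.2]{Ohrysko}.

\begin{theorem}[Additional spectral properties]\label{thm:refined}
Given $\varepsilon>0$, one may require in Theorem~\ref{thm:main} that
\begin{gather}
 \#(E\cap(E+\gamma))<\infty\qquad(\gamma\ne0),\label{eq:thin}\\
 \norm\mu\le1+\varepsilon,\qquad
 \norm{\mu*\mu-m}_2^2\le\varepsilon.\label{eq:bounds}
\end{gather}
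The following can be arranged at the same time.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $2\Gamma$ is infinite, then $E\cap(\gamma-E)$ is finite for all
$\gamma\in\Gamma$, and $E\cap(-E)=\{0\}$.
\item If $2\Gamma$ is finite, then $\mu$ is real and $E$ lies in a
countable subgroup of $\Gamma[2]$.
\end{enumerate}
\end{theorem}

In \cite{Ohrysko}, properties \eqref{eq:thin} and \eqref{eq:bounds} are
stated only for finite $2\Gamma$. For $\Gamma=\Z$, condition
\eqref{eq:thin} says that the gaps of $E$ tend to infinity. As observed
in \cite[Proposition~6.2]{Ohrysko}, the hypothesis in (i) cannot be
dropped, since $E$ is covered by the sets $E\cap(\gamma-E)$ with
$\gamma\in2\Gamma$.

The original proof uses Rudin--Shapiro products, an order-four model,
a Gauss-sum model for odd primes, and a recursion on the Walsh group.
These are combined by a structural lemma and by lifting from quotients.
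We keep the idea of the Walsh recursion \cite[Section~5]{Ohrysko}:
multiplication of a polynomial by a positive factor is imitated in
$L^1$ by giving each frequency its own approximate copy of that factor,
the nonconstant parts of the copies having disjoint spectra.
Two further devices occur in Ohrysko's later work on ranges of
Fourier--Stieltjes transforms \cite[Sections~2.2--2.4]{Palettes}, which
relies on Rudin--Shapiro polynomials and three model groups.
One is to select frequencies by combining twisted polynomials of which
all but one are small in $L^1$. The other is to contract
$\int|F|^{1/2}\dd m$ at each step, while $\norm F_1$ barely grows and
finitely many coefficients stay fixed. Such square-root integrals are
familiar from Kakutani's theorem \cite{Kakutani}.

What is new here is the source of the copies. We obtain them from the
products
\[
 U_z=\prod_{j=1}^n\frac{1+iztu_j}{\sqrt{1+t^2}}\qquad(|z|=1),
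\]
where the $u_j$ are normalized real parts of well separated characters.
Products of this form go back to the central limit theorem of Salem and
Zygmund \cite{SalemZygmund}. For suitable $t$ and large $n$, the modulus
of $U_1$ is close to one in $L^1$, whereas $U_z$ is close to zero for
each fixed nonreal $z$. Summing over the roots of unity of an odd order
then gives as many copies as we need. Since this works in every infinite
$G$, no model groups or quotients enter the proof. Neither do flat
polynomials, Gauss sums or auxiliary product measures.

\medskip
\noindent\textbf{Organization of the paper.}\par\nobreak
\noindent
Section~\ref{sec:prelim} proves two preliminary results of classical
type. The construction occupies Section~\ref{sec:construction}.
In Section~\ref{sec:proofs} we read off Theorem~\ref{thm:main} and make
the small modification needed for Theorem~\ref{thm:refined}.

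\subsection*{Notation and conventions}
We write $\chi_\gamma$ for the character indexed by $\gamma$, and
$\widehat\mu(\gamma)=\int\overline{\chi_\gamma}\dd\mu$.
A \emph{polynomial} is a finite linear combination of characters.
Norms $\norm\cdot_p$ refer to $m$ on $G$ and to counting measure on
$\Gamma$. From Fourier analysis we use only the uniqueness theorem,
Plancherel's theorem and the density of polynomials in $C(G)$; see
\cite{Rudin}. For $f\in L^1(G)$ put $\HH(f)=\int|f|^{1/2}\dd m$.
Subadditivity of the square root and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:H}
 \HH(f)\le\HH(g)+\norm{f-g}_1^{1/2}.
\end{equation}

\section{Analytic and algebraic preliminaries}\label{sec:prelim}
The first result reduces the strongly small-2 property to
\eqref{eq:thin}. The second supplies all that the construction needs to
know about $\Gamma$.

\subsection{Finite intersections with translates}
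The following criterion is a case of \cite[Theorem~2]{Pigno}; see also
\cite[Proposition~5.2]{Ohrysko}. We prove it by a density argument,
which does not require metrizability.

\begin{proposition}[Pigno's criterion]\label{prop:criterion}
Every set $E\subseteq\Gamma$ satisfying \eqref{eq:thin} is strongly
small-2.
\end{proposition}
\begin{proof}
Let $\alpha,\beta\in M_E(G)$, let $\beta_s$ be the singular part of
$\beta$, and consider the closed subspace
\[
 X=\{f\in L^1(|\beta_s|):\alpha*(f\beta_s)\in L^1(G)\}.
\]
For $\gamma\ne0$ the measure $\alpha*(\chi_\gamma\beta)$ has spectrum in
$E\cap(E+\gamma)$, so it is a polynomial. As $L^1(G)$ is an ideal,
$\chi_\gamma\in X$. If $g\in L^\infty(|\beta_s|)$ annihilates $X$, then
$g|\beta_s|$ is therefore a multiple of $m$; being singular, it is zero.
Thus $X=L^1(|\beta_s|)$ by the Hahn--Banach theorem. In particular,
\[
 (\chi_\gamma\alpha)*|\beta_s|
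 =\chi_\gamma\cdot\bigl(\alpha*(\overline{\chi_\gamma}\,|\beta_s|)\bigr)
 \in L^1(G)\qquad(\gamma\in\Gamma).
\]
Polynomials are dense in $L^1(|\alpha|)$, so $|\alpha|$ is a norm limit
of linear combinations of the measures $\chi_\gamma\alpha$. Hence
$|\alpha|*|\beta_s|\in L^1(G)$. This suffices, because
$|\beta|-|\beta_s|\in L^1(G)$.
\end{proof}

\subsection{Separated characters}
The next lemma is the usual selection of a dissociate set
\cite{HewittZuckerman}, with a finite set to be avoided.

\begin{lemma}\label{lem:separation}
For every finite $K\subset\Gamma$ and every $n\ge1$ there are nonzero
$\gamma_1,\ldots,\gamma_n\in\Gamma$ such that, for integers $|k_j|\le2$,
\begin{equation}\label{eq:dissociate}
 \sum_{j=1}^nk_j\gamma_j\in K\cup\{0\}
 \quad\Longrightarrow\quad k_j\gamma_j=0\text{ for all }j.
\end{equation}
If $\Gamma[2]$ is infinite, they can be taken in $\Gamma[2]$.
\end{lemma}
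\begin{proof}
We may assume that $0\in K=-K$. Given $\gamma_1,\ldots,\gamma_{j-1}$,
form the finite symmetric set
$D_j=K+\{\sum_{l<j}k_l\gamma_l:|k_l|\le2\}$. If $\Gamma[2]$ is infinite,
pick $\gamma_j\in\Gamma[2]\setminus D_j$. Otherwise doubling is
finite-to-one, and we pick $\gamma_j$ with
$\gamma_j,2\gamma_j\notin D_j$. Either way, $D_j$ contains no nonzero
element $k\gamma_j$ with $|k|\le2$. But if \eqref{eq:dissociate} failed,
the last nonzero term $k_j\gamma_j$ would lie in $D_j$.
\end{proof}

\section{A construction on an arbitrary infinite group}
\label{sec:construction}
We build the measure by adding one polynomial at a time. Each new
polynomial has a widely spaced spectrum, and concentrates the sum
further at almost no cost in $L^1$ norm.

\begin{theorem}[Riesz product construction]\label{thm:construction}
For every $\varepsilon>0$ there are a countable set $E\subseteq\Gamma$
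and a measure $\mu\in M(G)$ satisfying \eqref{eq:main}, \eqref{eq:thin}
and \eqref{eq:bounds}.
\end{theorem}

\subsection{Separated copies of a unimodular function}

\begin{lemma}[Splitting by length]\label{lem:splitting}
Let $K\subset\Gamma$ be finite, $N\ge1$ and $\delta>0$. There are
$W\in C(G)$ with $|W|=1$ and polynomials $V_1,\ldots,V_N$ such that
\begin{equation}\label{eq:copies}
 \norm{V_r-W}_1\le\delta,\qquad\norm{\widehat V_r}_4\le\delta
 \qquad(1\le r\le N).
\end{equation}
Moreover, the spectrum of $V_r$ lies in a finite set $T_r=-T_r$ disjoint
from $K$, and
\begin{equation}\label{eq:separated}
 \eta\in T_r,\quad\eta'\in T_s,\quad\eta-\eta'\in K
 \quad\Longrightarrow\quad r=s,\quad\eta=\eta'.
\end{equation}
\end{lemma}
\begin{proof}
Fix an odd integer $L>N$. For large $n$ put $t=n^{-2/5}$, so that
$nt^2\to\infty$ and $nt^3\to0$. Take $\gamma_1,\ldots,\gamma_n$ from
Lemma~\ref{lem:separation} and let
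$u_j=\re\chi_{\gamma_j}/\norm{\re\chi_{\gamma_j}}_2$. Each $u_j$ has
mean zero and mean square one, and $|u_j|\le\sqrt2$. Define
\[
 U_z=\prod_{j=1}^n\frac{1+iztu_j}{\sqrt{1+t^2}}\quad(|z|=1),\qquad
 W=\frac{U_1}{|U_1|},\qquad
 V_r=\sum_{z^L=1}z^{-r}U_z.
\]
Since the $u_j$ are real, $U_1$ has no zeros and $W$ is continuous.

\emph{The spectra.} Expanding the product gives
\begin{equation}\label{eq:expansion}
 U_z=(1+t^2)^{-n/2}\sum_{A\subseteq\{1,\ldots,n\}}
       (izt)^{\#A}\prod_{j\in A}u_j.
\end{equation}
The term indexed by $A$ has spectrum in the symmetric set
$\Omega_A=\{\sum_{j\in A}\pm\gamma_j\}$, where
$\Omega_\varnothing=\{0\}$. By \eqref{eq:dissociate},
\begin{equation}\label{eq:words}
 \eta\in\Omega_A,\quad\eta'\in\Omega_B,\quad\eta-\eta'\in K\cup\{0\}
 \quad\Longrightarrow\quad A=B,\quad\eta=\eta'.
\end{equation}
Only the terms with $\#A\equiv r\pmod L$ survive in $V_r$. Let $T_r$ be
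the union of the corresponding sets $\Omega_A$. Then \eqref{eq:words}
gives \eqref{eq:separated}, and its case $B=\varnothing$ gives
$T_r\cap K=\varnothing$.

\emph{The norms of $U_z$.} For any constants $a,b,c$,
\begin{equation}\label{eq:factorization}
 \int\prod_{j=1}^n(a+bu_j+cu_j^2)\dd m=(a+c)^n.
\end{equation}
Indeed, the $j$th factor has mean $a+c$ and spectrum in
$\{k\gamma_j:|k|\le2\}$, so by \eqref{eq:dissociate} only the product of
the means contributes. Write $y=\im z$. Then
$|1+iztu_j|^2=1-2ytu_j+t^2u_j^2$, and \eqref{eq:factorization} yields
$\norm{U_z}_2=1$. By Taylor's formula for the square root, there is an
absolute constant $C$ such that, for large $n$, the function
$|1+iztu_j|$ lies between the two positive functions
\[
 1\pm Ct^3-ytu_j+\tfrac12(1-y^2)t^2u_j^2.
\]
Multiplying over $j$ and applying \eqref{eq:factorization} to both
bounds, we get
\[
 \norm{U_z}_1
 =\left(\frac{1+\frac12(1-y^2)t^2+O(t^3)}{\sqrt{1+t^2}}\right)^{n}
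 =\exp\bigl(-\tfrac12y^2nt^2+O(nt^3)\bigr).
\]
Thus, as $n\to\infty$, we have $\norm{U_1}_1\to1$, while
$\norm{U_z}_1\to0$ for each fixed nonreal $z$.

\emph{The estimates \eqref{eq:copies}.} First,
\[
 \norm{U_1-W}_1^2\le\int(|U_1|-1)^2\dd m=2-2\norm{U_1}_1
 \longrightarrow0.
\]
Because $L$ is odd, $1$ is the only real $L$th root of unity. Hence
$\norm{V_r-U_1}_1\to0$, and so $\norm{V_r-W}_1\to0$.
Next, the sets $\Omega_A$ are pairwise disjoint by \eqref{eq:words}, so
\eqref{eq:expansion} shows that $|\widehat U_z|$ does not depend on $z$.
Comparing with $z=i$, we find
\[
 \norm{\widehat V_r}_4\le L\norm{\widehat U_i}_4
 \le L\norm{\widehat U_i}_\infty^{1/2}\norm{\widehat U_i}_2^{1/2}
 \le L\norm{U_i}_1^{1/2}\longrightarrow0.
\]
Any sufficiently large $n$ therefore gives \eqref{eq:copies}.
\end{proof}

\subsection{The inductive step}

\begin{lemma}[Sparse perturbation]\label{lem:step}
Let $F$ be a polynomial with $\widehat F(0)=1$, let $K\subset\Gamma$ be
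finite, and let $\varepsilon>0$. There is a polynomial $R$, with
spectrum $S$, such that
\begin{gather}
 S\cap K=\varnothing,\qquad(S-S)\cap K\subseteq\{0\},
 \label{eq:step-spectrum}\\
 \norm{\widehat R}_4^4\le\varepsilon,\qquad
 \norm{F+R}_1\le\norm F_1+\varepsilon,\qquad
 \HH(F+R)\le0.95\,\HH(F).\label{eq:step-norms}
\end{gather}
\end{lemma}
\begin{proof}
Write $F=\sum_{r=1}^Nc_r\chi_{\xi_r}$, where
$\Xi=\{\xi_1,\ldots,\xi_N\}$ is the spectrum of $F$; thus $0\in\Xi$.
Fix a polynomial $Q$ with $\norm{|F|-Q}_\infty\le\varepsilon/2$.
Apply Lemma~\ref{lem:splitting} to the set $K'=K+\Xi-\Xi$, with a small
$\delta>0$.

For $|\zeta|=1$ put $P_\zeta=1+\re(\zeta W)\ge0$. At each point of $G$,
the average of $\sqrt{P_\zeta}$ over $\zeta$ equals
\[
 \frac1{2\pi}\int_0^{2\pi}\sqrt{1+\cos\theta}\dd\theta
 =\frac{2\sqrt2}{\pi}<0.91.
\]
By Fubini's theorem we can fix $\zeta$ with
$\HH(FP_\zeta)\le0.91\,\HH(F)$. Set
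\begin{equation}\label{eq:R}
 R=\sum_{r=1}^Nc_r\chi_{\xi_r}\re(\zeta V_r).
\end{equation}

Since $T_r$ is symmetric, every element of $S$ has the form $\xi_r+\eta$
with $\eta\in T_r$. It lies outside $K$, because $\eta\notin K'$.
If $(\xi_r+\eta)-(\xi_s+\eta')\in K$ for two such elements, then
$\eta-\eta'\in K'$, and they coincide by \eqref{eq:separated}.
This proves \eqref{eq:step-spectrum}.

From \eqref{eq:copies} we obtain
\begin{equation}\label{eq:errors}
 \norm{\widehat R}_4\le\delta\norm{\widehat F}_1,\qquad
 \norm{F+R-FP_\zeta}_1\le\delta\norm{\widehat F}_1,\qquad
 \norm{\widehat W}_\infty\le2\delta.
\end{equation}
The last bound and the positivity of $P_\zeta$ give
\[
 \norm{FP_\zeta}_1\le\norm F_1+\Bigl|\int|F|\,W\dd m\Bigr|
 \le\norm F_1+\frac\varepsilon2+2\delta\norm{\widehat Q}_1.
\]
Also $\HH(F+R)\le0.91\,\HH(F)+(\delta\norm{\widehat F}_1)^{1/2}$ by
\eqref{eq:H}. As $\HH(F)>0$ and neither $F$ nor $Q$ depends on $\delta$,
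all three inequalities in \eqref{eq:step-norms} hold once $\delta$ is
small enough.
\end{proof}

\subsection{The recursion and its limit}\label{subsec:recursion}
Start with $F_0=1$. Suppose that a polynomial $F_j$ with
$\widehat F_j(0)=1$ has been defined. Let $E_j$ be its spectrum, and put
$h_j=\HH(F_j)>0$. The continuous function $\psi=F_j/(|F_j|+h_j)$
satisfies, pointwise,
\[
 |\psi|<1,\qquad|\psi|\le\tfrac12\sqrt{|F_j|/h_j},\qquad
 \overline\psi F_j>|F_j|-h_j.
\]
Approximating $\psi$ uniformly, we find a polynomial $\phi_j$ with
\begin{equation}\label{eq:test}
 \norm{\phi_j}_\infty<1,\qquad\norm{\phi_j}_1<\sqrt{h_j},\qquad
 \Bigl|\int\overline{\phi_j}F_j\dd m\Bigr|>\norm{F_j}_1-h_j.
\end{equation}
Apply Lemma~\ref{lem:step} to $F_j$, the number $2^{-j-1}\varepsilon$
and the finite set
\[
 K_j=(E_j+E_j-E_j)\cup\bigcup_{l\le j}\supp\widehat\phi_l.
\]
Call the resulting polynomial $R_j$ and its spectrum $S_j$, and let
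$F_{j+1}=F_j+R_j$.

Since $0\in E_j$, the set $K_j$ contains $E_j$ and $E_j\pm E_j$.
Hence $E_{j+1}$ is the disjoint union of $E_j$ and $S_j$, we have
$\widehat F_{j+1}(0)=1$, and the recursion continues. The sets $K_j$
increase, and \eqref{eq:step-norms} gives
\[
 \norm{F_j}_1\le1+\varepsilon,\qquad h_j\le0.95^j.
\]
For each $\gamma$ the sequence $\widehat F_j(\gamma)$ changes at most
once. The bounded sequence $F_jm$ therefore converges weak-$*$ to a
measure $\mu$, and
\begin{equation}\label{eq:limit}
 \norm\mu\le\liminf_j\norm{F_j}_1\le1+\varepsilon,\qquad
 \widehat\mu=\widehat F_j\ \text{ on }K_j.
\end{equation}
In particular $\mu(G)=1$, and the spectrum of $\mu$ is exactly the
countable set $E=\bigcup_jE_j$.

\subsection{Intersections of the spectrum with its translates}
\label{subsec:translates}
Let $\gamma\ne0$. If $E\cap(E+\gamma)$ is nonempty, then
$\gamma\in E_J-E_J$ for some $J$. Suppose that $\xi,\xi'\in E$ satisfy
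$\xi-\xi'=\gamma$ and do not both belong to $E_J$. Then, for some
$j\ge J$, both lie in $E_{j+1}$ and at least one lies in $S_j$.
If both lie in $S_j$, then $\gamma\in(S_j-S_j)\cap K_j$. If only one
does, that one belongs to $E_j\pm\gamma\subseteq K_j$. Each case
contradicts \eqref{eq:step-spectrum}. Thus
$E\cap(E+\gamma)\subseteq E_J$, which proves \eqref{eq:thin}.

\subsection{Singularity and the convolution square}
Let $\mu=fm+\mu_s$ be the Lebesgue decomposition. The spectrum of
$\phi_j$ lies in $K_j$, so \eqref{eq:test} and \eqref{eq:limit} give
\[
 \norm{F_j}_1-h_j<\Bigl|\int\overline{\phi_j}\dd\mu\Bigr|
 \le\norm{\mu_s}+\int|\phi_jf|\dd m.
\]
The last integral tends to zero, since $|\phi_j|\le1$ and
$\norm{\phi_j}_1\to0$. Consequently
\[
 \norm f_1+\norm{\mu_s}=\norm\mu\le\liminf_j\norm{F_j}_1
 \le\norm{\mu_s}.
\]
Hence $f=0$, that is, $\mu\perp m$. Finally,
\[
 \sum_{\gamma\ne0}|\widehat{\mu*\mu}(\gamma)|^2
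 =\sum_{j\ge0}\norm{\widehat R_j}_4^4\le\varepsilon.
\]
By Plancherel's theorem and uniqueness, $\mu*\mu\in L^2(G)$ and
$\norm{\mu*\mu-m}_2^2\le\varepsilon$.
Theorem~\ref{thm:construction} is proved.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ and $\mu$ from Theorem~\ref{thm:construction}. The countable
set $E$ is infinite, because a nonzero singular measure is not a
polynomial. It is proper, because the infinite group $\Gamma$ does not
satisfy \eqref{eq:thin}. It is strongly small-2 by
Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Real measures and asymmetric spectra}
The pair just obtained satisfies \eqref{eq:thin} and \eqref{eq:bounds},
so only the two numbered assertions of Theorem~\ref{thm:refined} remain.

\begin{proof}[Proof of Theorem~\ref{thm:refined}\textup{(ii)}]
Here $\Gamma[2]$ is infinite, so all characters supplied by
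Lemma~\ref{lem:separation} can be taken in $\Gamma[2]$, and are then
real-valued. By \eqref{eq:R} and induction, every $F_j$ has spectrum in
$\Gamma[2]$, real values and real coefficients. Thus $\mu$ is real, and
$E$ generates a countable subgroup of $\Gamma[2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}\textup{(i)}]
We claim that, when $2\Gamma$ is infinite, Lemma~\ref{lem:step} holds
with the additional conclusion
\begin{equation}\label{eq:sums}
 (S+S)\cap K=\varnothing.
\end{equation}
In its proof, apply Lemma~\ref{lem:splitting} with $2N$ in place of $N$
and with $K'=(K+\Xi-\Xi)\cup(K-\Xi-\Xi)$. Let $Z$ be a finite symmetric
set containing $0$ and both of the sets
\[
 Y_+=\bigcup_{r=1}^N(\xi_r+T_r),\qquad
 Y_-=\bigcup_{r=1}^N(\xi_r+T_{N+r}).
\]
As $2\Gamma$ is infinite, there is $\tau\in\Gamma$ with
$\pm\tau,\pm2\tau\notin K+Z+Z$. Define $P_\zeta$ and choose $\zeta$
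using $\chi_\tau W$ in place of $W$, and replace \eqref{eq:R} by
\[
 R=\frac12\sum_{r=1}^Nc_r\chi_{\xi_r}
   \bigl(\zeta\chi_\tau V_r+\overline{\zeta\chi_\tau V_{N+r}}\bigr).
\]
The bounds \eqref{eq:errors} remain valid, and so does
\eqref{eq:step-norms}.

Now $S$ is covered by the two pieces $Y_++\tau$ and $Y_--\tau$.
By the choice of $\tau$, the set $K$ contains no element of either
piece, no sum of two elements of the same piece, and no difference of
elements of opposite pieces. A difference within one piece lies in $K$
only if it is zero, as before. A sum of elements of opposite pieces has
the form $\xi_r+\xi_s+\eta-\eta'$ with $\eta\in T_r$ and
$\eta'\in T_{N+s}$. If it lay in $K$, then $\eta-\eta'\in K'$, contrary
to \eqref{eq:separated}. This gives \eqref{eq:step-spectrum} and
\eqref{eq:sums}, and proves the claim.

Run the recursion of Section~\ref{subsec:recursion} with this version of
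the lemma. Let $\gamma\in E_J+E_J$, and suppose that $\xi,\xi'\in E$
have sum $\gamma$ and do not both belong to $E_J$. Choose $j\ge J$ as in
Section~\ref{subsec:translates}. Then either
$\gamma\in(S_j+S_j)\cap K_j$, or $S_j$ meets
$\gamma-E_j\subseteq K_j$. Both are impossible, so
$E\cap(\gamma-E)\subseteq E_J$. For $\gamma\notin E+E$ this intersection
is empty, and for $\gamma=0$ we may take $J=0$, which gives
$E\cap(-E)=\{0\}$.
\end{proof}

\section*{Use of artificial intelligence}
This paper, including its proofs, was written by an AI system.

\end{document}
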